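# The graphon McKean–Vlasov limit: a necessary and sufficient condition, and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harchaoui, Oh, Pal, Somani and Tripathi proved that noisy gradient descent on large symmetric matrices converges to a graphon McKean–Vlasov equation, assuming that the gradient is pointwise Lipschitz in the cut norm. We remove this hypothesis, and differentiability as well. For invariant, Lipschitz, semiconvex objectives, the dynamics converge as probability graphons, from all convergent initial data, if and only if the objective is uniformly continuous in the probability-graphon metric. The error is $O(n^{-1/2}+\omega(n^{-1/2})^{1/2})$ in operator norm, where $\omega$ is a modulus of continuity, and both terms are optimal. Under the original hypotheses the rate improves from about $n^{-1/112}$ to $n^{-1/2}$.

## 1. Setting and previous results

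Let $I=[-1,1]$, and give $\Delta=\{(x,y):0\le x\le y\le1\}$ the uniform probability measure $du$. We identify functions on $\Delta$ with symmetric functions on $[0,1]^2$. Let $\mathcal W$ be the set of measurable $I$-valued ones. We use the $L^2$ norm $\|\cdot\|_2$, the operator norm $\|\cdot\|_{\rm op}$ on $L^2[0,1]$, and the cut norm $\|D\|_\square=\sup_{S,S'}|\int_{S\times S'}D|$.

A finite partition of $[0,1]$ divides $\Delta$ into *cells*, one for each unordered pair of parts. A function is *$n$-step* if it is constant on the cells of the partition into $n$ equal intervals. The $n$-step elements of $\mathcal W$ form the set $\mathcal M_n$ of symmetric $n\times n$ matrices with entries in $I$. A *relabelling* is a measure-preserving bijection of $[0,1]$, and *invariant* means invariant under relabellings.

Let $\mathcal P$ be the set of measurable maps $\mu$ from $\Delta$ to probability measures on $I$. These are the labelled probability graphons of [LS, APST, ADW]. Put $\mu f(u)=\int f\,d\mu(u)$, and $\delta_W(u)=\delta_{W(u)}$ for $W\in\mathcal W$. Let BL be the set of 1-Lipschitz maps $I\to I$, and define
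$$d_\square(\mu,\nu)=\sup_{f\in \rm BL}\|\mu f-\nu f\|_\square,\qquad d(\mu,\nu)=\sup_{f\in\rm BL}\|\mu f-\nu f\|_{\rm op}.$$
By Riesz–Thorin, $d_\square\le d\le Cd_\square^{1/2}$, so the two metrics are uniformly equivalent. As BL is compact, convergence can be checked one $f$ at a time.

A *label* is a uniform random point $U\in\Delta$. For an $I$-valued random variable $\xi$, let $[\xi\mid U]\in\mathcal P$, or simply $[\xi]$, be its conditional law given $U$. In all equations $dK$ denotes Skorokhod reflection in $I$: $K$ increases only when the process is at $-1$ and decreases only when it is at $1$. Matrices are reflected entrywise. A matrix Brownian motion has one independent entry $B_e$ per cell $e$, and $\circ$ is the entrywise product.

**Previous results.** Let $F:\mathcal W\to\mathbb R$ be invariant, with $L^2$-gradient $\phi$. Harchaoui, Oh, Pal, Somani and Tripathi [HOPST] study the diffusion on $\mathcal M_n$
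$$dX_t=-\phi(X_t)\,dt+\Sigma(X_t)\circ dB_t+dK_t. \tag{1}$$
Their main theorem (Theorem 1.2 and Section 4.2) gives convergence in probability, in cut norm, to the curve $\Gamma$ defined by
$$d\xi_t=-\phi(\Gamma_t)(U)\,dt+\Sigma(\Gamma_t)(U)\,dB_t+dK_t,\qquad \Gamma_t(U)=E[\xi_t\mid U]. \tag{2}$$
It assumes that the initial matrices converge in $L^2$, that $\phi$ is Lipschitz in $L^2$, and that $\phi$, and likewise $\Sigma$, satisfies
$$\|\phi(W)-\phi(V)\|_\infty\le\kappa\|W-V\|_\square. \tag{3}$$
Their quantitative bound is $n^{-1/56}\log^{3/2}n$ for the squared cut distance.

Athreya, Pal, Somani and Tripathi [APST] strengthened the conclusion to convergence in $\mathcal P$ and carried the quantitative argument over. They keep Lipschitz hypotheses on the coefficients and strong convergence of the initial data. To my knowledge these are the best results for (1). The recent limit theorems [CP, FZ] concern a different class of systems, in which edges interact through the states of their endpoints. Among them, [CP] allows initial weights that converge only as probability graphons.

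## 2. New results

Fix $L$ and a time horizon $T$. Unless stated otherwise, constants $C$ depend only on $L$ and $T$. We use two standing assumptions.

**(R)** $R:\mathcal W\to\mathbb R$ is invariant, convex, and $L$-Lipschitz in $\|\cdot\|_2$.

**(B)** Each coefficient $c\in\{b,\sigma\}$ is a measurable function on $\Delta\times I\times\mathcal P$, bounded by $L$ and $L$-Lipschitz in $z\in I$. It is $n$-step in $u$ whenever $\mu$ is $n$-step, and
$$\big\|\sup_z|c(\cdot,z,\mu)-c(\cdot,z,\nu)|\big\|_2\le L\,d(\mu,\nu).$$

Semiconvex objectives are included: add $\frac\lambda2\|W\|_2^2$ to the objective and $\lambda z$ to $b$. In particular, every invariant $F$ with an $L^2$-Lipschitz gradient is included. The case $R=0$ gives general Lipschitz drifts, which need not be gradients.

The decisive condition is uniform continuity.

**(C)** $|R(W)-R(V)|\le\omega(d(\delta_W,\delta_V))$ for some continuous, concave, nondecreasing $\omega$ with $\omega(0)=0$.

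For $A\in\mathcal M_n$, put $c(A)(u)=c(u,A(u),\delta_A)$. Let $\partial_nR(A)$ be the set of $n$-step $w$ such that $R(A')\ge R(A)+\langle w,A'-A\rangle$ for all $A'\in\mathcal M_n$. The matrix equation is
$$dX_t=(b(X_t)-w_t)\,dt+\sigma(X_t)\circ dB_t+dK_t,\qquad w_t\in\partial_nR(X_t). \tag{M}$$

Under (C), $R$ extends continuously to $\mathcal P$ (Lemma 7). Put $c(\xi)=c(U,\xi,[\xi])$. For a square-integrable random variable $v$, write $v\in\partial R(\xi)$ if
$$R([\eta])\ge R([\xi])+E\,v(\eta-\xi)\quad\text{for all $I$-valued random variables }\eta .$$
The limit equation is
$$d\xi_t=(b(\xi_t)-v_t)\,dt+\sigma(\xi_t)\,dB_t+dK_t,\qquad v_t\in\partial R(\xi_t). \tag{MV}$$
Here $U$ and $\xi_0$ are known at time $0$. The processes $w$ and $v$ are progressive and square-integrable, and the inclusions hold for a.e. $t$.

**Theorem 1 (convergence).** Assume (R), (B) and (C).

(a) Equations (M) and (MV) have strong solutions, and $X$ and $\xi$ are pathwise unique. The curve $S_t\mu:=[\xi_t]$ depends only on $\mu=[\xi_0]$.

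(b) Put $\varepsilon_n=n^{-1/2}+\omega(n^{-1/2})^{1/2}$. For every $n$ and every $X_0=A\in\mathcal M_n$, the error $\mathcal E=\sup_{t\le T}d(\delta_{X_t},S_t\delta_A)$ satisfies
$$E\,\mathcal E\le C\varepsilon_n,\qquad P(\mathcal E>C\varepsilon_n+r)\le e^{-n^2r^2/C}\quad(r\ge0).$$
Moreover, there is a matrix process $Y$ with independent entries and entrywise laws $S_t\delta_A$ such that $\sup_{t\le T}E\|X_t-Y_t\|_2^2\le C\varepsilon_n^2$.

(c) If $X_0^n=A_n\in\mathcal M_n$ and $d_\square(\delta_{A_n},\mu)\to0$, then $\sup_{t\le T}d(\delta_{X^n_t},S_t\mu)\to0$ almost surely.

The hypothesis on the initial data in (c) cannot be weakened, since it is the conclusion at $t=0$. Nor can (C) be weakened.

**Theorem 2 (necessity).** Fix $R,b,\sigma$ satisfying (R) and (B). Then (M) is well posed. Suppose that, whenever $\delta_{A_n}$ converges in $\mathcal P$, the solutions started at $A_n\in\mathcal M_n$ are such that $\delta_{X_t^n}$ converges in law for every $t\le T$. Then (C) holds.

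**Theorem 3 (optimality).**

(a) Assume (R), (B) and $\sigma\equiv\beta>0$. There are $t\in(0,T]$ and $c>0$ such that $E\|X_t-\Gamma\|_\square\ge cn^{-1/2}$ for all $n$, all initial matrices and all deterministic $\Gamma\in\mathcal W$.

(b) Let $\omega\not\equiv0$ be any modulus as in (C), and let $T=1$. For each large $n$ there are $R,b,\sigma$ satisfying (R), (B), and (C) with modulus $C'\omega$, for which $E\,\mathcal E\ge c\,\omega(n^{-1/2})^{1/2}$. The constants $L,C',c$ do not depend on $n$.

Next consider the algorithm itself. Take steps $\tau_k\le\tau\le\frac12$ with $t_k=\sum_{j<k}\tau_j\to\infty$, and let $\Pi$ be entrywise projection onto $I$. Set $W_0=A$ and
$$W_{k+1}=\Pi\big(W_k+\tau_k(b(W_k)-G_k)+\sigma(W_k)\circ(B_{t_{k+1}}-B_{t_k})\big).$$
The random symmetric matrix $G_k$ is known at time $t_k$, in a filtration for which $B$ is a Brownian motion. Let $\mathcal H_k$ be generated by $(B_s)_{s\le t_k}$ and $(G_j)_{j<k}$. Assume that $E[G_k\mid\mathcal H_k]\in\partial_nR(W_k)$ and $E\|G_k\|_2^2\le L^2$. Put $W(t)=W_k$ on $[t_k,t_{k+1})$.

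**Theorem 4 (projected SGD).** Under (R), (B) and (C),
$$E\sup_{t\le T}d(\delta_{W(t)},S_t\delta_A)\le C\varepsilon_n+C\big(\tau\log(1/\tau)\big)^{1/4}.$$
Thus $n\to\infty$ and $\tau\to0$ may be taken at any relative speed.

In the setting of [HOPST], Theorem 1 gives the following.

**Corollary 5.** Let $F$ be invariant and cut-norm continuous, with an $L^2$-Lipschitz gradient $\phi$. Let $\Sigma$ be uniformly bounded, preserve $n$-step kernels, and be Lipschitz from $\|\cdot\|_{\rm op}$ to $\|\cdot\|_2$. Let $X^n$ solve (1) from $A_n$, where $\delta_{A_n}\to\mu$. Let $\Gamma$ be given by (2) with $[\xi_0]=\mu$. Then
$$\sup_{t\le T}\|X^n_t-\Gamma_t\|_{\rm op}\to0\quad\text{almost surely}.$$
Suppose also that $\mu=\delta_{V}$ for some $V\in\mathcal W$, and that $\phi$ is uniformly bounded and Lipschitz from $\|\cdot\|_{\rm op}$ to $\|\cdot\|_2$. Then
$$E\sup_{t\le T}\|X^n_t-\Gamma_t\|_{\rm op}\le C\big(n^{-1/2}+\|A_n-V\|_2\big).$$
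The extra condition on $\phi$ follows from (3). It also holds for every $C^2$ function of finitely many homomorphism densities of simple graphs.

Removing (3) greatly enlarges the class of objectives.

**Proposition 6.** If $F$ is invariant and (3) holds, then $F(W)$ depends only on $\int W$.

In particular, the triangle density does not satisfy (3), contrary to [HOPST, Section 5.1]. It is covered here with the optimal rate. Theorem 1 also covers nonsmooth objectives such as $\|W\|_{\rm op}$, $\|W\|_\square$ and $\|W\|_1$, with rate $n^{-1/4}$.

**Method.** We use Sznitman's synchronous coupling [Sz], but compare values of $R$ instead of gradients. Convexity was used to prove propagation of chaos for exchangeable particles in [CDP]. The lift to random variables is that of P.-L. Lions, and Lemma 8 follows the Girsanov argument of [DGW].

## 3. Tools

**Comparison.** Let $\xi,\xi'$ be reflected Itô processes in $I$ driven by the same Brownian motion, with drifts $\alpha,\alpha'$ and diffusion coefficients $\gamma,\gamma'$. Since $(\xi-\xi')(dK-dK')\le0$, Itô's formula gives
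$$E|\xi_t-\xi_t'|^2\le E|\xi_s-\xi_s'|^2+\int_s^tE\big[2(\xi-\xi')(\alpha-\alpha')+|\gamma-\gamma'|^2\big]dr. \tag{4}$$
If $\alpha$ and $\gamma$ are bounded in $L^2$, taking $\xi'$ frozen at $\xi_s$ yields
$$E|\xi_t-\xi_s|^2\le C(t-s). \tag{5}$$
Summing over entries gives the same bounds for matrices.

The Skorokhod map of $I$ is 4-Lipschitz for the uniform norm on càdlàg paths [KLRS, Corollary 1.6]. Also, $d([\xi],[\eta])\le\|\xi-\eta\|_{L^2}$. Hence $\xi\mapsto c(\xi)$ and $A\mapsto c(A)$ are $2L$-Lipschitz in $L^2$.

**Compactness** [LS, APST, ADW]. Every sequence in $\mathcal P$ has a subsequence that converges after suitable relabellings.

**Test functions.** Let $\chi$ range over the symmetrized indicators of measurable rectangles $S\times S'$. If $\mu^k\to\mu$ and $h\in L^1(\Delta;C(I))$, then
$$\sup_\chi\Big|\iint\chi(u)h(u,z)\,(\mu^k-\mu)(u,dz)\,du\Big|\to0. \tag{6}$$
This holds because products of a rectangle indicator and an $f\in\rm BL$ span a dense subspace of $L^1([0,1]^2;C(I))$.

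**Nearby labels.** Let $U_k,U_k'$ be labels with $|U_k-U'_k|\to0$. By Lusin's theorem, for any measurable map $G$ from $\Delta$ to a separable metric space,
$$\operatorname{dist}(G(U_k),G(U_k'))\to0\quad\text{in probability}. \tag{7}$$

**Nets.** Take a $\frac14$-net of the unit sphere of $\mathbb R^n$ with at most $9^n$ points, and an $n^{-1/2}$-net of BL with at most $e^{C\sqrt n}$ points. For $y$ and $f$ in these nets and $n$-step $\mu$, put $\ell(\mu)=n^{-1}\sum_{i,j}y_iy_j(\mu f)_{ij}$. This gives at most $e^{Cn}$ functionals, and for $n$-step $\mu,\nu$,
$$d(\mu,\nu)\le2\max_\ell|\ell(\mu)-\ell(\nu)|+2n^{-1/2}. \tag{8}$$
Each map $A\mapsto\ell(\delta_A)$ is 1-Lipschitz in $\|\cdot\|_2$.

Suppose $Y\in\mathcal M_n$ has independent entries with entrywise laws $\mu$. By Hoeffding's lemma, each $\ell(\delta_Y)-\ell(\mu)$ is sub-Gaussian with variance proxy $C/n^2$. The maximal inequality and (8) give
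$$E\,d(\delta_Y,\mu)\le Cn^{-1/2}. \tag{9}$$

## 4. Well-posedness

**Lemma 7.** Assume (R) and (C).

(a) $R$ extends uniquely to an invariant function on $\mathcal P$ with modulus $\omega$.

(b) On any probability space with a label, $\xi\mapsto R([\xi])$ is convex and $L$-Lipschitz in $L^2$.

(c) If $U$ is $\mathcal G$-measurable, then $R([E(\eta\mid\mathcal G)])\le R([\eta])$.

(d) For each $\mu$ there is a function $g_\mu(u,z)$ such that, whenever $[\xi]=\mu$, we have $g_\mu(U,\xi)\in\partial R(\xi)$ and $\|g_\mu(U,\xi)\|_{L^2}\le L$. If $\mu$ is $n$-step, then $g_\mu$ is $n$-step in $u$.

*Proof.* (a), (b). Given $\xi,\eta$, draw pairs $(A_e,A'_e)$ independently over the cells of $\mathcal M_n$, each with the law of $(\xi,\eta)$ given $U\in e$. Cell averages converge in $L^2$ as $n\to\infty$. So (9) shows that, for every $\theta\in[0,1]$,
$$\delta_{(1-\theta)A+\theta A'}\to[(1-\theta)\xi+\theta\eta]\quad\text{in probability}.$$
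Thus the kernels $\delta_W$ are dense in $\mathcal P$, which proves (a). Since $E\|A-A'\|_2^2=E|\xi-\eta|^2$, convexity and the Lipschitz bound pass to the limit.

(c) On an extension of the space, take copies $\eta_1,\eta_2,\dots$ of $\eta$ that are conditionally i.i.d. given $\mathcal G$. Then $[\eta_i]=[\eta]$, and their averages converge to $E(\eta\mid\mathcal G)$ in $L^2$. Apply (b).

(d) The function $J(h)=R([h(U,\xi)])$ is convex and $L$-Lipschitz on the $I$-valued elements of $H=L^2(\mu(u,dz)\,du)$. Infimal convolution with $L\|\cdot\|_H$ extends it to $H$ with the same properties. So $J$ has a subgradient of norm at most $L$ at $h_0(u,z)=z$. Let $g_\mu$ be its unique subgradient of least norm there. By (c),
$$R([\eta])\ge R([E(\eta\mid U,\xi)])\ge R(\mu)+E\,g_\mu(U,\xi)(\eta-\xi).$$

Suppose $\mu$ is $n$-step. Relabellings that preserve each of the $n$ intervals act unitarily on $H$ and fix $J$ and $h_0$. They therefore fix $g_\mu$. Split each interval into $m$ equal pieces, and average $g_\mu$ in $u$ over the resulting cells. By invariance under permutations of the pieces, this average agrees with an $n$-step function outside the diagonal cells, which have total measure $1/(nm)$. The averages converge to $g_\mu$ as $m\to\infty$, so $g_\mu$ is $n$-step. ∎

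By (c), it suffices to test $v\in\partial R(\xi)$ against $\sigma(U,\xi,v)$-measurable $\eta$. The relation therefore depends only on the law of $(U,\xi,v)$, and it persists when the probability space is enlarged.

**Proof of Theorem 1(a).** Take two solutions of (MV) with the same $U$ and $B$. Adding their subgradient inequalities gives $E(v_t-v_t')(\xi_t-\xi_t')\ge0$. By (4) and Gronwall's lemma,
$$\sup_{t\le T}E|\xi_t-\xi'_t|^2\le C\,E|\xi_0-\xi_0'|^2. \tag{10}$$
This proves uniqueness.

For existence, work on the canonical space of $(U,\xi_0,B)$. Define a reflected process $\xi^\tau$ by freezing coefficients. On $[s,s+\tau)$, where $s\in\tau\mathbb Z_+$, use the drift $b(\xi_s^\tau)-v_t^\tau$ and the diffusion coefficient $\sigma(\xi^\tau_s)$, with $v^\tau_t=g_{[\xi^\tau_s]}(U,\xi_s^\tau)$. By (5) and Lemma 7, for all $\eta$,
$$R([\eta])\ge R([\xi^\tau_t])+E\,v_t^\tau(\eta-\xi_t^\tau)-C\sqrt\tau. \tag{11}$$
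The argument for (10) now gives $\sup_{t\le T}E|\xi_t^\tau-\xi_t^{\tau'}|^2\le C(\sqrt\tau+\sqrt{\tau'})$.

Hence $\xi^\tau$ converges in $L^2$, uniformly in time, to a progressive process $\zeta$. Along a subsequence, $v^\tau$ converges weakly in $L^2(dt\otimes P)$ to a progressive $v$ with $\|v_t\|_{L^2}\le L$.

Let $\xi$ be the reflected process started at $\xi_0$ with drift $b(\zeta)-v$ and diffusion coefficient $\sigma(\zeta)$. Apply (4) to $\xi^\tau$ and $\xi$. The difference of the drifts tends weakly to $0$, while $\xi^\tau-\xi$ converges strongly. The difference of the diffusion coefficients tends strongly to $0$. So the right side of (4) tends to $0$, and $\xi=\zeta$.

Integrate (11) over an arbitrary measurable set of times and pass to the limit. Letting $\eta$ range over a countable dense set gives $v_t\in\partial R(\xi_t)$ for a.e. $t$. This solution is a functional of $(U,\xi_0,B)$. By the remark after Lemma 7, it solves (MV) on any space carrying these data. Hence $S_t$ is well defined.

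The same proof applies to (M), with $g_\mu$ replaced by the least-norm element of $\partial_nR(A)$. This element is Borel in $A$ and has norm at most $L$. In the last step, take $\eta$ in a countable dense subset of $\mathcal M_n$ and integrate over measurable subsets of $[0,T]\times\Omega$. We obtain a solution with $\|w_t\|_2\le L$ almost surely. The proof for (M) does not use (C). ∎

If $\xi_0=A(U)$ with $A\in\mathcal M_n$, then by induction $\xi^\tau$ depends only on $B$ and the cell of $U$. The same is then true of $\xi$. In particular, $S_t\delta_A$ is $n$-step.

## 5. The rate

Let $X$ solve (M) from $A$, and let $\nu_t\in\mathcal P$ be the $n$-step kernel of entrywise laws of $X_t$.

**Lemma 8.** If a function $\Phi$ of the path is 1-Lipschitz for $\sup_{t\le T}\|\cdot\|_2$, then $\Phi(X)-E\Phi(X)$ is sub-Gaussian with variance proxy $C/n^2$. Moreover,
$$E\sup_{t\le T}d(\delta_{X_t},\nu_t)\le Cn^{-1/2},\qquad \sup_{t\le T}E\,d(\delta_{X_t},\nu_t)^2\le C/n. \tag{12}$$

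*Proof.* The Boué–Dupuis formula [BD] states that, for bounded measurable $G$,
$$\log Ee^{G(B)}=\sup_\alpha E\Big[G\Big(B+\int_0^\cdot\alpha\Big)-\frac12\int_0^T|\alpha_t|^2dt\Big].$$
Here $|\alpha|^2=\sum_e\alpha_e^2$, and the supremum is over progressive $\alpha$ for which $\int_0^T|\alpha|^2$ is bounded.

Let $X^\alpha$ be the strong solution evaluated at $B+\int\alpha$. By Girsanov's theorem, it solves (M) with the additional drift $\sigma(X^\alpha)\circ\alpha$. Cells have measure at most $2/n^2$, so this drift has squared norm at most $2L^2|\alpha|^2/n^2$.

Put $D=X^\alpha-X$. Itô's formula and the monotonicity of $\partial_nR$ give
$$d\|D\|_2^2\le C(\|D\|_2^2+n^{-2}|\alpha|^2)\,dt+dM,$$
where $M$ is a martingale with $d\langle M\rangle\le C\|D\|_2^4\,dt$. By the Burkholder–Davis–Gundy (BDG) inequality,
$$E\sup_{s\le t}|M_s|\le\tfrac12E\sup_{s\le t}\|D_s\|_2^2+C\int_0^tE\|D_s\|_2^2\,ds.$$
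Gronwall's lemma gives $E\sup_t\|D_t\|_2^2\le Cn^{-2}E\int_0^T|\alpha|^2$. Therefore
$$\log Ee^{\theta(\Phi(X)-E\Phi(X))}\le\sup_{r\ge0}\big(C|\theta|r/n-r^2/2\big)\le C\theta^2/n^2.$$

Apply this to $\ell(\delta_{X_t})$ and use (8). This gives the second bound in (12). It also gives the first bound with the supremum restricted to the times $s_j=jT/n^2$.

Between these times, $\nu_t$ moves by at most $C/n$, by (5). Each entry of $X$ moves by at most four times the maximal increment of its unreflected driver. The drift contributes at most $C/n^2$ in $\|\cdot\|_2$. Let $m_j$ be the matrix of maximal martingale increments on $[s_j,s_{j+1}]$. By Jensen and BDG, $E\|m_j\|_2^4\le Cn^{-4}$. Hence
$$E\max_j\|m_j\|_2\le(n^2\cdot Cn^{-4})^{1/4}\le Cn^{-1/2}.\qquad∎$$

**Proof of Theorem 1(b).** Let $U$ be a label independent of the matrix Brownian motion, and let $e(U)$ be its cell. Let $\xi$ solve (MV) from $A(U)$, driven by $B_{e(U)}$, and put $\mu_t=S_t\delta_A$.

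By the end of Section 4, $\xi_t=Y_t(U)$ for a matrix process $Y$ in which $Y_e$ is a functional of $B_e$ alone. So $Y$ has independent entries with laws $\mu_t$.

The process $\eta_t=X_t(U)$ is also driven by $B_{e(U)}$, and $[\eta_t]=\nu_t$. Put
$$D(t)=E|\eta_t-\xi_t|^2=E\|X_t-Y_t\|_2^2 .$$
Test the subgradient inequality of each process against the other process:
$$E\,w_t(U)(\xi_t-\eta_t)\le ER(Y_t)-ER(X_t),\qquad E\,v_t(\eta_t-\xi_t)\le R(\nu_t)-R(\mu_t).$$
Add these, and use (9), (12) and the concavity of $\omega$:
$$E(\eta_t-\xi_t)(v_t-w_t(U))\le E\,\omega(d(\delta_{Y_t},\mu_t))+E\,\omega(d(\delta_{X_t},\nu_t))\le C\omega(n^{-1/2}).$$

We have $d(\nu_t,\mu_t)^2\le D(t)$, and $U$ is independent of $X$. So (B) and (12) give, for $c\in\{b,\sigma\}$,
$$E|c(U,\eta_t,\delta_{X_t})-c(U,\xi_t,\mu_t)|^2\le CD(t)+C/n.$$
Now (4) yields $D(t)\le C\varepsilon_n^2+C\int_0^tD(s)\,ds$, so $D(t)\le C\varepsilon_n^2$.

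Since $\mathcal E\le\sup_td(\delta_{X_t},\nu_t)+\sup_tD(t)^{1/2}$, we get $E\,\mathcal E\le C\varepsilon_n$. Finally, $\mathcal E$ is a 1-Lipschitz function of the path, so Lemma 8 gives the tail bound. ∎

## 6. Weakly convergent initial data

Theorem 1(c) follows from Theorem 1(b), the Borel–Cantelli lemma and the next proposition.

**Proposition 9.** If $\mu^k\to\mu$ in $\mathcal P$, then $\sup_{t\le T}d(S_t\mu^k,S_t\mu)\to0$.

*Proof.* Write $\mu_t^k=S_t\mu^k$ and $\mu_t=S_t\mu$. In general the initial values cannot be coupled closely with a common label. We give the two processes different, nearby labels.

*Step 1: partitions.* A subscript $Q$ denotes averaging over the cells of a partition $Q$. The weak regularity lemma [FK] gives, for $V\in\mathcal W$, a partition $Q$ with at most $2^{C/\epsilon^2}$ parts such that $\|V-V_Q\|_\square\le\epsilon$. Averaging contracts the cut norm, so every refinement of $Q$ has error at most $2\epsilon$.

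By (5), the curves $t\mapsto\mu_t^k$ are equicontinuous. Apply the lemma to $\mu_t^kf$, for $t$ and $f$ in finite nets, and take a common refinement. For each $m$ and $k$ this gives a partition $Q$ that refines the $m$ equal intervals and satisfies $\sup_td_\square(\mu_t^k,(\mu_t^k)_Q)\le1/m$. It has at most $N(m)$ parts, with $N(m)$ independent of $k$.

Let $m=m_k\to\infty$ slowly enough. The resulting partitions $Q=Q_k$ satisfy
$$\rho_k:=\sup_{t\le T}d(\mu_t^k,(\mu_t^k)_Q)\to0,\qquad |Q|^2d_\square(\mu^k,\mu)\to0.$$

*Step 2: coupling.* Take $(U,\xi_0^k)$ with $[\xi^k_0\mid U]=\mu^k$. Given this pair, draw $U'$ uniformly from the $Q$-cell of $U$. Then $U'$ is a label, $|U-U'|\le2/m_k$, and $[\xi_0^k\mid U']=(\mu^k)_Q$.

Let $\mathsf W_1$ be the Wasserstein distance on $I$, which is the supremum over test functions in BL. By the triangle inequality through $\mu_Q$, convexity of $\mathsf W_1$, and (7),
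$$\int\mathsf W_1\big((\mu^k)_Q(u),\mu(u)\big)\,du\le|Q|^2d_\square(\mu^k,\mu)+E\,\mathsf W_1(\mu(U),\mu(U'))\to0.$$
The quantile coupling conditional on $U'$ therefore gives $\xi_0$ with $[\xi_0\mid U']=\mu$ and $E|\xi_0-\xi_0^k|^2\to0$.

Take a Brownian motion $B$ independent of all these variables. Use it to solve (MV) for $\xi^k$ with label $U$, and for $\xi$ with label $U'$. Since $\xi^k$ is a functional of $(U,\xi_0^k,B)$,
$$[\xi_t^k\mid U']=(\mu_t^k)_Q. \tag{13}$$

*Step 3: the kernels $\theta_t^k:=[\xi_t\mid U]$ converge to $\mu_t$.* Fix $t$ and $f\in\rm BL$. Integrating $f(\xi_t)$ over $B$ gives $h(U',\xi_0)$, for a bounded measurable $h$ that does not depend on $k$.

Choose a continuous $h'$ on $\Delta\times I$ within $\epsilon$ of $h$ in $L^1(\mu(u,dz)\,du)$. Then
$$\|\theta^k_tf-\mu_tf\|_\square\le2\epsilon+E|h'(U',\xi_0)-h'(U,\xi_0^k)|+\sup_\chi\Big|\iint\chi h'\,(\mu^k-\mu)(u,dz)\,du\Big|.$$
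The last two terms tend to $0$, by Step 2 and (6). As $\epsilon$ is arbitrary, $\theta_t^k\to\mu_t$.

*Step 4: comparison.* Use each subgradient inequality with its own label. By (13),
$$E(\xi^k_t-\xi_t)(v_t-v_t^k)\le R((\mu_t^k)_Q)-R(\mu_t)+R(\theta_t^k)-R(\mu^k_t)\le\omega(\rho_k)+\omega(d(\theta_t^k,\mu_t)).$$
Put $D_k(t)=E|\xi_t^k-\xi_t|^2$. By (13) again,
$$d(\mu_t^k,\mu_t)\le\rho_k+D_k(t)^{1/2}. \tag{14}$$
So, for $c\in\{b,\sigma\}$,
$$E|c(U,\xi_t^k,\mu_t^k)-c(U',\xi_t,\mu_t)|^2\le CD_k(t)+C\rho_k^2+CE\sup_z|c(U,z,\mu_t)-c(U',z,\mu_t)|^2.$$
The last term tends to $0$ by (7).

All error terms are bounded and tend to $0$ for each $t$. By (4), dominated convergence and Gronwall's lemma, $\sup_tD_k(t)\to0$. Now apply (14). ∎

## 7. Necessity

**Proof of Theorem 2.** Well-posedness was shown in Section 4.

*Step 1: if $\delta_{A_n}$ converges, then $R(A_n)$ converges.* The functions $\psi_n(s)=R(sA_n)$ on $[0,1]$ are convex and $L$-Lipschitz, with $\psi_n(0)=R(0)$. By Arzelà–Ascoli, it suffices to show that all their subsequential limits coincide.

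Fix $s\in(0,1)$ and start $X$ at $sA_n$. The kernels $\delta_{sA_n}$ converge. Choose $q\in C^3(I)$ with $q(z)=z^2$ on $[-s,s]$ and $q'(\pm1)=0$. The reflection then drops out of Itô's formula for $q$. By (5), $E\|X_r-sA_n\|_2\le C\sqrt r$. So, uniformly in $n$,
$$E\int q(X_t)\,du-\|sA_n\|_2^2=-2st\,D_n(t)+tJ_n+O_s(t^{3/2}),$$
where
$$D_n(t)=\frac1t\int_0^tE\langle w_r,A_n\rangle\,dr\in[-L,L],\qquad J_n=2\langle sA_n,b(sA_n)\rangle+\|\sigma(sA_n)\|_2^2.$$
The left side converges as $n\to\infty$, by hypothesis. So does $J_n$, by (B) and (6). Hence all limit points of $D_n(t)$ lie within $C_s\sqrt t$ of $D(t):=\limsup_nD_n(t)$.

For $s'\in[0,1]$, the subgradient inequality at $X_r$ gives
$$\psi_n(s')\ge\psi_n(s)+(s'-s)\langle w_r,A_n\rangle-2L\|X_r-sA_n\|_2 .$$
Take expectations and average over $r\in[0,t]$. Every subsequential limit $\psi$ of $\psi_n$ then satisfies
$$\psi(s')\ge\psi(s)+(s'-s)D(t)-C_s\sqrt t .$$
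So any limit point of $D(t)$ as $t\downarrow0$ is a subgradient at $s$ of *every* such $\psi$. Since $s$ was arbitrary, any two limits have the same derivative almost everywhere. They agree at $0$, so they are equal.

*Step 2: uniform continuity.* A bounded uniformly continuous function has a concave modulus. So if (C) fails, there are $W_k,V_k\in\mathcal W$ with $d(\delta_{W_k},\delta_{V_k})\to0$ and $|R(W_k)-R(V_k)|\ge\epsilon>0$. By compactness and invariance, we may assume that $\delta_{W_k}$ and $\delta_{V_k}$ converge to the same $\mu$.

Let $H_1,H_2,\dots$ be the sequence $W_1,V_1,W_2,V_2,\dots$. Choose $n_1<n_2<\cdots$ such that, for all $n\ge n_j$, the projection of $H_j$ onto $\mathcal M_n$ is within $1/j$ of $H_j$ in $L^2$. Let $A_n$ be this projection for $n_j\le n<n_{j+1}$. Then $\delta_{A_n}\to\mu$, but $R(A_n)$ does not converge. This contradicts Step 1. ∎

**Remark.** A Lipschitz gradient does not imply (C). Let $R(W)=\sum_ih(\lambda_i(W))$, summed over the eigenvalues of $W$, where $h(\lambda)=\lambda^2(3+\sin\log|\lambda|)$. Since $2\le h''\le10$, $R$ satisfies (R) and has an $L^2$-Lipschitz gradient.

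The symmetric Hadamard matrix of order $2^k$, viewed as a kernel, has $2^k$ nonzero eigenvalues, each $\pm2^{-k/2}$. These matrices therefore converge in $\mathcal P$ to the constant kernel $\frac12(\delta_{-1}+\delta_1)$. Their $R$-values $3-\sin(\frac k2\log2)$ do not converge.

## 8. Optimality

**Proof of Theorem 3(a).** Averaging contracts the cut norm, so we may assume that $\Gamma$ is $n$-step. For an $n$-step $D$ and independent random signs $\epsilon_j$, Khintchine's inequality gives
$$4\|D\|_\square\ge n^{-2}\sum_iE\Big|\sum_jD_{ij}\epsilon_j\Big|\ge cn^{-2}\sum_i\Big(\sum_jD_{ij}^2\Big)^{1/2}\ge cn^{-1/2}\|D\|_1 .$$
It remains to bound $E\|X_t-\Gamma\|_1$ from below.

Let $Z$ be the reflection of $A+\beta B$. Then $\|X_t-Z_t\|_1\le8Lt$. The entry $Z_e(t)$ has the law of $A_e+\beta B_e(t)$ folded into $I$. By symmetry, suppose that $A_e\le0$, and take $\beta\sqrt t\le\frac14$. Then $Z_e(t)-A_e$ lies in each of $[0,\beta\sqrt t]$ and $[3\beta\sqrt t,4\beta\sqrt t]$ with probability at least an absolute positive constant. Hence
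$$E\|X_t-\Gamma\|_1\ge c\beta\sqrt t-8Lt,$$
which is positive for small $t$. ∎

**Proof of Theorem 3(b).** Put $a=\omega(n^{-1/2})^{1/2}$. Then $a\to0$, and $a\ge cn^{-1/4}$ by concavity.

Call a cell $e$ *good* if $|B_e|\le\frac12$ on $[0,1]$ and $B_e\ge\frac14$ on $[\frac12,1]$. This has some absolute probability $p>0$. Let $\gamma=\frac1{12}\sqrt{p/2}$, and define
$$m(W)=\int W,\qquad N(W)=\sum_i\big(|\lambda_i(W)|-\gamma n^{-1/2}\big)_+^2,\qquad F=-a^2N\sin(m/a).$$

*The hypotheses hold.* The function $N$ is the squared $L^2$-distance to the convex set $\{\|\cdot\|_{\rm op}\le\gamma n^{-1/2}\}$. So on $\mathcal W$ we have $0\le N\le1$ and $\|\nabla N\|_2\le2$, and $\nabla N$ is 2-Lipschitz. It follows that, for $a\le1$,
$$-\nabla F=aN\cos(m/a)\mathbf 1+a^2\sin(m/a)\nabla N$$
is 7-Lipschitz.

The trace norm of $\nabla N$ is $2\sum_i(|\lambda_i|-\gamma n^{-1/2})_+\le2\sqrt n/\gamma$. With $r=\|W-V\|_{\rm op}$, we therefore have
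$$|F(W)-F(V)|\le Ca^2\min(1,r\sqrt n)\le C\omega(r).$$
So $R=F+\frac72\|\cdot\|_2^2$, $b=7z$ and $\sigma=1$ satisfy the hypotheses. As shown in the proof of Corollary 5 below, (M) and (MV) become (1) and (2). Start at $A=0$. Since $\nabla F(0)=0$, the limit is reflected Brownian motion and $\Gamma\equiv0$. Thus $\mathcal E\ge\sup_{t\le1}|m(X_t)|$.

*The mean moves.* Let $Z$ be the reflection of $B$. By Chebyshev's inequality, with probability tending to one the good cells have total measure at least $p/2$ and $|m(Z_1)|\le a^2$. Work on this event. We may assume that $\sup_t|m(X_t)|\le a$, since otherwise $\mathcal E\ge a$.

For $t\in[\frac12,1]$ we have $\|Z_t\|_2\ge3\gamma$ and $\|X_t-Z_t\|_2\le12a$. As $X_t$ has rank at most $n$, for large $n$ we get
$$N(X_t)^{1/2}\ge\|X_t\|_2-\gamma\ge\gamma .$$
So the scalar $\alpha_t=aN(X_t)\cos(m(X_t)/a)$ lies in $[0,a]$, and $\int_0^1\alpha\ge a\gamma^2/4$.

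Let $X'$ be the reflection of $B+(\int_0^\cdot\alpha)\mathbf 1$. Then $\|X_1-X_1'\|_2\le8a^2$. We have $X'\ge Z$ entrywise, because $(Z_e-X'_e)_+^2$ is nonincreasing. On good cells neither process is reflected, so there $X'_1-Z_1=\int_0^1\alpha$. Therefore
$$m(X_1)\ge p\gamma^2a/8-9a^2\ge ca.\qquad∎$$

## 9. The discrete algorithm

**Proof of Theorem 4.** Put $\epsilon^2=\tau\log(1/\tau)$. By Theorem 1(b), it suffices to prove that $E\sup_{t\le T}\|W(t)-X_t\|_2^2\le C\epsilon$.

Let $V_0=A$ and $dV=(b(W_k)-G_k)\,dt+\sigma(W_k)\circ dB$ on $[t_k,t_{k+1})$. Let $\widehat W$ be the reflection of $V$. The process $W(\cdot)$ is the reflection of the step path equal to $V_{t_k}$ on $[t_k,t_{k+1})$.

The martingale part of each entry of $V$ is a Brownian motion run at speed at most $L^2$. The Brownian modulus of continuity and the Lipschitz property of the Skorokhod map therefore give
$$E\sup_{t\le T}\|\widehat W_t-W(t)\|_2^2\le C\sum_{t_k\le T}\tau_k^2+C\epsilon^2\le C\epsilon^2. \tag{15}$$

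Put $D=\widehat W-X$, $\bar G_k=E[G_k\mid\mathcal H_k]$ and $N_k=G_k-\bar G_k$. Monotonicity gives $\langle W_k-X_t,\bar G_k-w_t\rangle\ge0$. Hence, on $[t_k,t_{k+1})$,
$$-\langle D_t,G_k-w_t\rangle\le\langle W_k-\widehat W_t,\bar G_k-w_t\rangle-\langle D_t-D_{t_k},N_k\rangle-\langle D_{t_k},N_k\rangle .$$
By (15) and (5), the first two terms have expected absolute value at most $C\epsilon$. Since $D_{t_k}$ is $\mathcal H_k$-measurable, the time integral of the third term linearly interpolates a martingale. Its second moment is at most $C\sum_{t_k\le T}\tau_k^2\le C\tau$, so by Doob's inequality its expected supremum is at most $C\epsilon$.

Now apply Itô's formula to $\|D\|_2^2$. The differences of the coefficients $b$ and $\sigma$ have norm at most $2L(\|D_t\|_2+\|\widehat W_t-W(t)\|_2)$. Using BDG as in Lemma 8,
$$E\sup_{s\le t}\|D_s\|_2^2\le C\epsilon+C\int_0^tE\|D_s\|_2^2\,ds .$$
Gronwall's lemma and (15) complete the proof. ∎

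## 10. The original setting

The gradient $\phi$ of an invariant $F$ commutes with relabellings. By the argument of Lemma 7(d), it preserves $n$-step kernels. Write $\bar\mu(u)=\int z\,\mu(u,dz)$, so that $\|\bar\mu-\bar\nu\|_{\rm op}\le d(\mu,\nu)$.

**Proof of Corollary 5.** Let $\lambda$ be the Lipschitz constant of $\phi$. Take $R=F+\frac\lambda2\|\cdot\|_2^2$, $b=\lambda z$ and $\sigma=\Sigma(\bar\mu)(u)$. Then (R) and (B) hold. By compactness and invariance, $F$ is uniformly continuous in the cut norm, so (C) holds. The extension of $R$ is
$$R([\xi])=F(\Gamma)+\tfrac\lambda2E\xi^2,\qquad\text{where }\Gamma(U)=E[\xi\mid U].$$
This convex functional has gradient $v^0=\phi(\Gamma)(U)+\lambda\xi$. So $v^0\in\partial R(\xi)$, and every $v\in\partial R(\xi)$ satisfies $E(v-v^0)(\eta-\xi)\le0$ for all $\eta$.

Thus $v-v^0$ vanishes where $|\xi|<1$, is nonnegative where $\xi=1$, and is nonpositive where $\xi=-1$. It can therefore be absorbed into $dK$. So (MV) is equivalent to (2), and in the same way (M) is equivalent to (1). Theorem 1(c) gives the first claim.

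For the second claim take instead $R=0$, $\omega=0$ and $b=-\phi(\bar\mu)(u)$. Apply Theorem 1(b) and (10). The extra condition on $\phi$ follows from (3) because $\|\cdot\|_\square\le\|\cdot\|_{\rm op}$.

Finally, let $H$ be a simple graph. The gradient of its homomorphism density is a sum of symmetrized rooted densities, in each of which one edge is deleted and its endpoints are the roots. These are bounded. Replace $W$ by $V$ one edge $pq$ at a time. At least one endpoint, say $q$, is not a root. Integrating over $x_q$ gives $((W-V)h)(x_p)$, where $|h|\le1$ and $h$ does not depend on $x_p$.

All other factors are bounded by $1$. By Jensen's inequality, the resulting term has $L^2$ norm at most $\|W-V\|_{\rm op}$. The same argument shows that the density itself is Lipschitz in $\|\cdot\|_{\rm op}$. The chain rule extends the bounds to $C^2$ functions of finitely many densities. ∎

**Proof of Proposition 6.** Let $A\in\mathcal M_n$. Let the relabelling $\pi$ swap two subintervals of length $\epsilon<1/n$, one inside the $i$th interval and one inside the $j$th. Then $\|A^\pi-A\|_\square\le8\epsilon$. For every $l$, (3) gives
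$$|\phi(A)_{il}-\phi(A)_{jl}|\le\|\phi(A)^\pi-\phi(A)\|_\infty=\|\phi(A^\pi)-\phi(A)\|_\infty\le8\kappa\epsilon .$$
Letting $\epsilon\to0$ shows that the symmetric matrix $\phi(A)$ is constant. By (3) and the density of step kernels, $\phi(W)$ is a constant function for every $W$. Hence $F$ is constant along every segment on which $\int W$ is constant. ∎
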